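\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\biggabs}[1]{\bigg\lvert#1\bigg\rvert}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The covering radius of simplex and MacDonald codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The binary simplex code of dimension $k$ has covering radius $2^{k-1}-1$. We show that over every larger field $\FF_q$ the covering radius of the simplex code is $q^{k-1}-\Theta(q^{k/3})$, and that it is $q^{k-1}-(1+o(1))q^{k/3-1}$ when $3$ divides $k$. More generally, for $q\ge3$ the largest covering radius of a linear code of length $n$ and dual distance at least $3$ is $(1-1/q)n-\Theta(n^{1/3})$, and our upper bound is attained for infinitely many $n$. For the MacDonald codes, obtained from the simplex code by deleting a subspace of dimension $u$, we find a transition at $u=2k/3$. Beyond it we determine the covering radius exactly for even $u$ and asymptotically for odd $u$. The proofs use positive definite functions, binary quadratic forms, Gauss sums, and discrepancy theory.
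\end{abstract}

\maketitle

\section{Introduction and results}

The \emph{covering radius} of a code $C\subseteq\FF_q^n$ is
\[
\rho(C)=\max_{x\in\FF_q^n}\;\min_{c\in C}\,\dist(x,c),
\]
where $\dist$ is the Hamming distance. We refer to~\cite{CHLL} for background. A linear code is \emph{projective} if the columns of a generator matrix are nonzero and pairwise linearly independent, that is, if its dual distance is at least $3$. Every word has average distance $(1-1/q)n$ to the codewords of such a code, so it is natural to study the \emph{deficit}
\[
\Delta(C)=(q-1)n-q\,\rho(C).
\]

The basic example is the \emph{simplex code} of dimension $k$, the dual of the Hamming code, which has one column for each one-dimensional subspace of $\FF_q^k$. Deleting the columns in a fixed subspace of dimension $u$, where $0\le u<k$, gives the \emph{MacDonald code} of length $(q^k-q^u)/(q-1)$. We write $\rho_q(k,u)$ for its covering radius and
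\[
\Delta_q(k,u)=q^k-q^u-q\,\rho_q(k,u)
\]
for its deficit. The case $u=0$ is the simplex code and the case $k=u+1$ is the first-order Reed-Muller code of length $q^u$.

The Reed-Muller case is fairly well understood. We have
\begin{equation}
\Delta_q(u+1,u)\ge q^{u/2},   \label{eqn:RM}
\end{equation}
with equality for even $u\ge2$; see~\cite{HKM} for $q=2$ and~\cite{Led} for all $q$. Patterson and Wiedemann~\cite{PW} conjectured that, for $q=2$, this bound is asymptotically tight for odd $u$ as well. Schmidt proved their conjecture~\cite{Sch19} and extended it to all $q$ whose characteristic lies in a set of primes of density $1$, and to all $q$ under the generalised Riemann hypothesis~\cite{Sch20}.

Much less is known about simplex codes. For $q=2$ the all-ones word shows that $\rho_2(k,0)=2^{k-1}-1$. For $q\ge3$ the covering radii of simplex and MacDonald codes were studied by Durairajan~\cite{Dur} and by Bhandari and Durairajan~\cite{BD1},~\cite{BD2}, who obtained bounds and values for small parameters. The general bounds in terms of the dual distance~\cite{Tie},~\cite{FL} give only $\Delta_q(k,0)\ge q-1$, whereas a random word gives an upper bound of order $k^{1/2}q^{k/2}$. To our knowledge, the order of magnitude of $q^{k-1}-\rho_q(k,0)$ has not been determined for any $q\ge3$. Our main result determines it for all of them.

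\begin{theorem}
\label{thm:simplex}
For all prime powers $q\ge3$ and all $k\ge1$, we have
\[
q^{k/3-1}\le q^{k-1}-\rho_q(k,0)\le q^{\ceil{k/3}-1}+3\,q^{\ceil{2k/9}-1}.
\]
In particular, as $k\to\infty$ through multiples of $3$,
\[
\rho_q(k,0)=q^{k-1}-(1+o(1))\,q^{k/3-1}.
\]
\end{theorem}

When $3$ does not divide $k$, we do not determine the leading constant. The two bounds then differ asymptotically by a factor $q^{1/3}$ or $q^{2/3}$.

The exponent $1/3$ is in fact extremal among all projective codes.

\begin{theorem}
\label{thm:projective}
Let $q\ge3$ be a prime power. Every projective code $C$ of length $n$ over $\FF_q$ satisfies
\[
\rho(C)\le\left\lfloor\frac{(q-1)n-\big((q-1)n\big)^{1/3}}{q}\right\rfloor.
\]
This bound is attained whenever $n=(q^{3j}-q^{2j})/(q-1)$ for a positive integer $j$. For every $n$ there is a projective code of length $n$ with covering radius $(1-1/q)n-O(n^{1/3})$, where the implied constant depends only on~$q$.
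\end{theorem}

Our last result shows how the MacDonald codes pass from the cube root in Theorem~\ref{thm:simplex} to the square root in~\eqref{eqn:RM}.

\begin{theorem}
\label{thm:macdonald}
Let $q$ be a prime power, let $0\le u<k$, and put $\kappa=\max\{k/3,u/2\}$.
\begin{enumerate}[(i)]
\item If $q\ge3$, then $\frac45q^{\kappa}\le\Delta_q(k,u)\le3q^{\ceil{\kappa}}$.
\item If $u$ is even and $u\ge2k/3$, then
\[
\rho_q(k,u)=q^{k-1}-q^{u-1}-q^{u/2-1}.
\]
\item If $q$ is fixed and $u-2k/3\to\infty$, then
\[
\rho_q(k,u)=q^{k-1}-q^{u-1}-(1+o(1))\,q^{u/2-1}.
\]
\end{enumerate}
\end{theorem}

For $k=u+1$, part (iii) is the statement considered in~\cite{Sch19} and~\cite{Sch20}, here without a hypothesis on $q$. The point of (iii) is that the codimension $k-u$ may be almost as large as $u/2$. By (i), for $q\ge3$ the conclusion fails as soon as $u-2k/3\to-\infty$.

In the next section we state three propositions and deduce the theorems from them. The propositions are proved in Sections~\ref{sec:cube}, \ref{sec:f}, and~\ref{sec:h}.

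Several ingredients have appeared in other settings. The argument in Section~\ref{sec:cube} is of the same kind as the proof of the Krein conditions, and the exponent $1/3$ also occurs in the lower bounds of Balla~\cite{Bal} and of R\"aty, Sudakov, and Tomon~\cite{RST} for the second eigenvalue of a dense regular graph. The basic function in Section~\ref{sec:f} is the one behind Denniston's maximal arcs~\cite{Den} and is closely related to the partial difference sets in~\cite{DHJP} and~\cite{BXZ}. Section~\ref{sec:h}, which is needed only for Theorem~\ref{thm:macdonald}~(iii), uses Schmidt's method~\cite{Sch19},~\cite{Sch20} of combining cyclotomic classes with a colouring of small discrepancy.

\section{Proof overview}

The first proposition bounds the deficit from below and the other two bound it from above.

\begin{proposition}
\label{pro:cube}
If $q\ge3$, then every projective code $C$ of length $n$ over $\FF_q$ satisfies $\Delta(C)^3\ge(q-1)n$.
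\end{proposition}

\begin{proposition}
\label{pro:even}
For all $q$ and all $j\ge1$, we have $\Delta_q(3j,2j)\le q^j$.
\end{proposition}

\begin{proposition}
\label{pro:odd}
For all $q$ and all $\e>0$, there is an odd positive integer $d$ such that
\[
\Delta_q(3j+d,2j+d)\le(1+\e)\,q^{j+d/2}
\]
for all sufficiently large $j$.
\end{proposition}

To deduce the theorems, we first express the deficit in terms of character sums. Let $V$ be a finite-dimensional vector space over $\FF_q$ and let $V^*$ be the space of linear forms on $V$. A \emph{cone} is a subset $X$ of $V\setminus\{0\}$ that is closed under multiplication by $\FF_q^*$. Choose representatives $x_1,\dots,x_n$ of the $\FF_q^*$-orbits on $X$, so that $\abs{X}=(q-1)n$. Then
\[
C(X)=\{(\ell(x_1),\dots,\ell(x_n)):\ell\in V^*\}
\]
is a projective code, and every projective code arises in this way. The MacDonald codes correspond to complements of subspaces.

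Call a function $f:X\to\FF_q$ \emph{homogeneous} if $f(cx)=cf(x)$ for all $c\in\FF_q^*$ and all $x\in X$. Let $\eta$ be the canonical additive character of $\FF_q$ and define the \emph{Fourier transform} of $f$ by
\[
\widehat f(\ell)=\sum_{x\in X}\eta(f(x)-\ell(x))\quad\text{for $\ell\in V^*$}.
\]
For a finite extension $K$ of $\FF_q$, we write $\Tr_K$ for the trace from $K$ to $\FF_q$ and $\psi_K=\eta\circ\Tr_K$ for the canonical additive character of $K$.

\begin{lemma}
\label{lem:fourier}
The Fourier transform of a homogeneous function on a cone $X$ is integer-valued, and
\[
\Delta(C(X))=\min_f\;\max_{\ell\in V^*}\widehat f(\ell),
\]
where $f$ ranges over the homogeneous functions on $X$.
\end{lemma}
\begin{proof}
The map $f\mapsto(f(x_1),\dots,f(x_n))$ identifies the homogeneous functions with $\FF_q^n$. The orbit of $x_i$ contributes $q-1$ to $\widehat f(\ell)$ if $f(x_i)=\ell(x_i)$, and contributes $-1$ otherwise. Hence $\widehat f(\ell)=(q-1)n-q\dist(f,\ell)$.
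\end{proof}

Note that there is no absolute value in Lemma~\ref{lem:fourier}. Parseval's identity forces $\abs{\widehat f(\ell)}\ge\abs{X}^{1/2}$ for some $\ell$, but negative values of $\widehat f$ do no harm. We shall construct functions for which all large values are negative.

\begin{lemma}
\label{lem:restriction}
Let $f$ be a homogeneous function on a cone $X$ in $V$, let $W$ be a subspace of $V$, and let $f_W$ be the restriction of $f$ to $X\cap W$. Then, for each $\ell'\in W^*$, the number $\widehat{f_W}(\ell')$ is the average of $\widehat f(\ell)$ over all extensions $\ell\in V^*$ of $\ell'$.
\end{lemma}
\begin{proof}
The average of $\eta(-\ell(x))$ over these extensions equals $\eta(-\ell'(x))$ for $x\in W$ and equals $0$ for $x\notin W$.
\end{proof}

Lemmas~\ref{lem:fourier} and~\ref{lem:restriction} give
\begin{equation}
\Delta_q(k',u')\le\Delta_q(k,u)\quad\text{if $0\le u'\le u$ and $1\le k'-u'\le k-u$}.   \label{eqn:monotone}
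\end{equation}
Homogeneous functions on two disjoint cones combine to a homogeneous function on the union, and their Fourier transforms add. This gives the standard concatenation bound
\begin{equation}
\Delta_q(k,u)\le\Delta_q(k,w)+\Delta_q(w,u)\quad\text{for $u<w<k$}.   \label{eqn:glue}
\end{equation}
From~\eqref{eqn:monotone} and~\eqref{eqn:RM} we obtain
\begin{equation}
\Delta_q(k,u)\ge q^{u/2},   \label{eqn:sqrt}
\end{equation}
and from~\eqref{eqn:monotone} and Proposition~\ref{pro:even} we obtain
\begin{equation}
\Delta_q(k,u)\le q^j\quad\text{if $u\le2j$ and $k-u\le j$}.   \label{eqn:step}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:macdonald}]
For $q\ge3$, Proposition~\ref{pro:cube} gives
\[
\Delta_q(k,u)^3\ge q^k-q^u\ge\tfrac23q^k\ge(\tfrac45)^3q^k.
\]
Together with~\eqref{eqn:sqrt}, this proves the lower bound in (i). For the upper bound, put $j=\ceil{\kappa}$ and $k_i=\max\{k-ij,u\}$ for $0\le i\le3$. Then $k_0=k$ and $k_3=u$, and for $i\ge1$ we have $k_i\le2j$ and $k_{i-1}-k_i\le j$. Apply~\eqref{eqn:step} to each pair $(k_{i-1},k_i)$ with $k_{i-1}>k_i$ and use~\eqref{eqn:glue}.

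Part (ii) follows from~\eqref{eqn:sqrt} and from~\eqref{eqn:step} with $j=u/2$.

In (iii) we may therefore assume that $u$ is odd. Given $\e>0$, take $d$ from Proposition~\ref{pro:odd} and put $j=(u-d)/2$. Once $3u-2k\ge d$, we have $k-u\le j$. Since $j\to\infty$, it follows from~\eqref{eqn:sqrt} and~\eqref{eqn:monotone} that eventually
\[
q^{u/2}\le\Delta_q(k,u)\le\Delta_q(3j+d,2j+d)\le(1+\e)q^{u/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Write $\Delta=\Delta_q(k,0)$, so that
\[
q^{k-1}-\rho_q(k,0)=(\Delta+1)/q.
\]
Proposition~\ref{pro:cube} gives $(\Delta+1)^3\ge\Delta^3+1\ge q^k$, which is the lower bound. Now put $j=\ceil{k/3}$ and $w=k-j=\floor{2k/3}$. By~\eqref{eqn:glue}, \eqref{eqn:step}, and Theorem~\ref{thm:macdonald}~(i),
\[
\Delta\le\Delta_q(k,w)+\Delta_q(w,0)\le q^{\ceil{k/3}}+3q^{\ceil{2k/9}},
\]
where the term $\Delta_q(w,0)$ is omitted if $w=0$. The right-hand side and $\Delta+1$ are both multiples of $q$, so the same bound holds for $\Delta+1$.
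\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
The inequality is Proposition~\ref{pro:cube}. Suppose that $(q-1)n=q^{3j}-q^{2j}$. Then $((q-1)n)^{1/3}$ lies strictly between $q^j-1$ and $q^j$. The bound therefore equals $((q-1)n-q^j)/q$, which is $\rho_q(3j,2j)$ by Theorem~\ref{thm:macdonald}~(ii).

For the last assertion put $n_k=(q^k-1)/(q-1)$. Since $n_1=1$ and $n_{k+1}=qn_k+1$, the greedy algorithm writes $n=\sum_kc_kn_k$ with $0\le c_k\le q$. Let $C$ be the direct sum, over all $k$, of $c_k$ copies of the simplex code of dimension $k$. This code is projective and has length $n$. The covering radius, and hence the deficit, is additive on direct sums. By Theorem~\ref{thm:macdonald}~(i),
\[
\Delta(C)\le\sum_{k\,:\,n_k\le n}3q^{\ceil{k/3}+1}=O(n^{1/3}).\qedhere
\]
\end{proof}

\section{The cube-root bound}
\label{sec:cube}

The proof of Proposition~\ref{pro:cube} rests on the fact that a product of positive definite functions is positive definite.

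\begin{proof}[Proof of Proposition~\ref{pro:cube}]
Write $C=C(X)$ for a cone $X$ in $V$ and put $\Delta=\Delta(C)$. By Lemma~\ref{lem:fourier} there is a homogeneous function $f$ on $X$ such that $\widehat f(\ell)\le\Delta$ for all $\ell\in V^*$. For $c\in\FF_q^*$, define $F_c:V\to\CC$ by
\[
F_c(x)=\begin{cases}
\Delta & \text{for $x=0$}\\
-\eta(cf(x)) & \text{for $x\in X$}\\
0 & \text{otherwise}.
\end{cases}
\]
Since $cf(x)=f(cx)$, the substitution $x\mapsto c^{-1}x$ gives
\[
A_c(\ell):=\sum_{x\in V}F_c(x)\,\eta(-\ell(x))=\Delta-\widehat f(c^{-1}\ell)\ge0.
\]
By Fourier inversion, $F_c(x)=\abs{V}^{-1}\sum_\ell A_c(\ell)\,\eta(\ell(x))$.

Because $q\ge3$, there are $c_1,c_2,c_3\in\FF_q^*$ with $c_1+c_2+c_3=0$. The product $F_{c_1}F_{c_2}F_{c_3}$ equals $\Delta^3$ at $0$, equals $-1$ on $X$, and vanishes elsewhere. Therefore
\begin{align*}
\Delta^3-\abs{X}&=\sum_{x\in V}F_{c_1}(x)F_{c_2}(x)F_{c_3}(x)\\
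&=\frac1{\abs{V}^2}\sum_{\ell_1+\ell_2+\ell_3=0}A_{c_1}(\ell_1)A_{c_2}(\ell_2)A_{c_3}(\ell_3)\ge0,
\end{align*}
as required.
\end{proof}

\section{The function $f$}
\label{sec:f}

In this section $Q=q^j$ and $K=\FF_Q$. A quadratic form $P$ on $K^2$ is \emph{nondegenerate} if the bilinear form $B(a,a')=P(a+a')-P(a)-P(a')$ is nondegenerate. Such a form is equivalent either to $a_1a_2$ or to the norm form of the quadratic extension of $K$. We say that its \emph{type} is $1$ in the first case and $-1$ in the second. Thus the type is $1$ precisely when $P$ has a nontrivial zero.

A form of type $\sigma$ has $Q+\sigma(Q-1)$ zeros and takes each nonzero value $Q-\sigma$ times. Hence
\begin{equation}
\sum_{a\in K^2}\psi_K(cP(a))=\sigma Q\quad\text{for each $c\in K^*$}.   \label{eqn:type}
\end{equation}

\begin{lemma}
\label{lem:paraboloid}
Let $P$ be a nondegenerate quadratic form on $K^2$ of type $\sigma$. Then, for each $\FF_q$-linear form $\ell$ on $K^2\times K$, the sum
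\[
\sum_{a\in K^2}\sum_{b\in K^*}\psi_K(P(a)/b)\,\eta(-\ell(a,b))
\]
equals $-\sigma Q$ or $\sigma Q(Q-1)$.
\end{lemma}
\begin{proof}
Since $B$ is nondegenerate, we have $\ell(a,b)=\Tr_K(B(a,\xi)+\beta b)$ for some $\xi\in K^2$ and $\beta\in K$. Moreover
\[
P(a)/b-B(a,\xi)=P(a-b\xi)/b-bP(\xi).
\]
By~\eqref{eqn:type}, the sum is therefore equal to
\[
\sigma Q\sum_{b\in K^*}\psi_K\big(-b(P(\xi)+\beta)\big),
\]
and the sum over $b$ is $-1$ or $Q-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:even}]
Take $V=K^2\times K$ and $X=K^2\times K^*$. Choose a form $P$ of type $-1$ and define
\[
f(a,b)=\Tr_K(P(a)/b).
\]
This function is homogeneous. By Lemma~\ref{lem:paraboloid}, its Fourier transform takes only the values $Q$ and $-Q(Q-1)$. Now apply Lemma~\ref{lem:fourier}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:simplex} and~\ref{thm:projective} and of the first two parts of Theorem~\ref{thm:macdonald}.

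For Proposition~\ref{pro:odd}, we adjoin $d$ further variables carrying a function $h$. Simply adding $h$ to $f$ would multiply the Fourier transforms, and some of the large negative values would become positive. We avoid this by letting the quadratic form depend on the frequency in the new variables, in such a way that its type cancels the unwanted sign.

\begin{lemma}
\label{lem:types}
Let $d\ge1$ and let $\sigma:\FF_q^d\to\{-1,1\}$ be any function. For all sufficiently large $j$, there are quadratic forms $P_0,P_1,\dots,P_d$ on $K^2$ such that, for each $\zeta\in\FF_q^d$, the form
\[
P^{\zeta}=P_0+\zeta_1P_1+\dots+\zeta_dP_d
\]
is nondegenerate and has type $\sigma(\zeta)$.
\end{lemma}
\begin{proof}
Let $j\ge d$, put $D=q^d$, and fix an injective $\FF_q$-linear map $\gamma:\FF_q^d\to K$. Let $K'$ be the complement of its image, so that $t+\gamma(\zeta)\ne0$ for all $t\in K'$ and all $\zeta$. For $t\in K'$, consider the forms
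\[
P^\zeta(a)=\begin{cases}
a_1^2-(t+\gamma(\zeta))\,a_2^2 & \text{for odd $q$}\\
a_1^2+(t+\gamma(\zeta))\,a_1a_2+a_2^2 & \text{for even $q$}.
\end{cases}
\]
They are nondegenerate and depend affinely on $\zeta$. The type of $P^\zeta$ is
\[
\sigma_\zeta(t)=\begin{cases}
\lambda(t+\gamma(\zeta)) & \text{for odd $q$}\\
\psi_K\big(1/(t+\gamma(\zeta))\big) & \text{for even $q$},
\end{cases}
\]
where $\lambda$ is the quadratic character of $K$. For even $q$ we have used that, for $c\ne0$, the polynomial $x^2+cx+1$ has a root in $K$ if and only if $1/c$ has absolute trace $0$.

Let $c_1,\dots,c_e$ be distinct elements of $K$, where $e\ge1$. Weil's bounds~\cite[Theorem~5.41]{LN},~\cite{MM} give
\[
\biggabs{\sum_t\lambda\bigg(\prod_{i=1}^e(t+c_i)\bigg)}\le(e-1)\sqrt Q
\]
for odd $q$ and
\[
\biggabs{\sum_t\psi_K\bigg(\sum_{i=1}^e\frac1{t+c_i}\bigg)}\le(2e-2)\sqrt Q+1
\]
for even $q$, where $t$ ranges over $K\setminus\{-c_1,\dots,-c_e\}$. Hence, for each nonempty subset $I$ of $\FF_q^d$,
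\[
\biggabs{\sum_{t\in K'}\prod_{\zeta\in I}\sigma_\zeta(t)}\le2D\sqrt Q+D.
\]
The number of $t\in K'$ with $\sigma_\zeta(t)=\sigma(\zeta)$ for all $\zeta$ is therefore
\[
2^{-D}\sum_{t\in K'}\prod_{\zeta\in\FF_q^d}\big(1+\sigma(\zeta)\sigma_\zeta(t)\big)\ge2^{-D}(Q-D)-2D\sqrt Q-D,
\]
which is positive for large $j$.
\end{proof}

\begin{proposition}
\label{pro:lift}
Let $h$ be a homogeneous function on $\FF_q^d\setminus\{0\}$ such that $\abs{1+\widehat h(\ell)}\le L$ for all linear forms $\ell$. Then
\[
\Delta_q(3j+d,2j+d)\le Lq^j
\]
for all sufficiently large $j$.
\end{proposition}
\begin{proof}
Put $h(0)=0$ and
\[
A(\zeta)=\sum_{z\in\FF_q^d}\eta(h(z)-\zeta\cdot z)\quad\text{for $\zeta\in\FF_q^d$}.
\]
Then $\abs{A(\zeta)}\le L$, and $A(\zeta)$ is real by Lemma~\ref{lem:fourier}. Choose $\sigma(\zeta)\in\{-1,1\}$ such that $\sigma(\zeta)A(\zeta)=-\abs{A(\zeta)}$, and let $P_0,\dots,P_d$ be given by Lemma~\ref{lem:types}. For $a\in K^2$ and $b\in K^*$, write $\theta_i(a,b)=\Tr_K(P_i(a)/b)$ and $\theta=(\theta_1,\dots,\theta_d)$.

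Take $V=K^2\times K\times\FF_q^d$ and let $X$ be the complement of the subspace given by $b=0$. These spaces have dimensions $3j+d$ and $2j+d$. The function
\[
f(a,b,z)=\theta_0(a,b)+h(z+\theta(a,b))
\]
is homogeneous on $X$. Every linear form on $V$ can be written as $\ell(a,b)+\zeta\cdot z$. Since
\[
\sum_{z\in\FF_q^d}\eta\big(h(z+\theta(a,b))-\zeta\cdot z\big)=A(\zeta)\,\eta(\zeta\cdot\theta(a,b)),
\]
the value of $\widehat f$ at this form is
\[
A(\zeta)\sum_{a\in K^2}\sum_{b\in K^*}\psi_K(P^\zeta(a)/b)\,\eta(-\ell(a,b)).
\]
By Lemma~\ref{lem:paraboloid}, this equals $\abs{A(\zeta)}\,Q$ or $-\abs{A(\zeta)}\,Q(Q-1)$. In either case it is at most $LQ$, and Lemma~\ref{lem:fourier} completes the proof.
\end{proof}

\section{The function $h$}
\label{sec:h}

Proposition~\ref{pro:odd} follows at once from Proposition~\ref{pro:lift} and the next result, whose proof occupies the rest of the paper.

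\begin{proposition}
\label{pro:flat}
For every $\e>0$, there are an odd positive integer $d$ and a homogeneous function $h$ on $\FF_q^d\setminus\{0\}$ such that
\[
\abs{1+\widehat h(\ell)}\le(1+\e)\,q^{d/2}
\]
for all linear forms $\ell$.
\end{proposition}

We begin with a sum attached to a conic. Let $r=q^i$ and $F=\FF_r$, and for $\xi,\beta\in F$ put
\[
S(\xi,\beta)=\sum_{s\in F}\sum_{t\in F^*}\psi_F(s^2/t-\xi s-\beta t).
\]
The substitution $s=tw$ shows that $S(\xi,\beta)=r(\nu-1)$, where $\nu\in\{0,1,2\}$ is the number of $w\in F$ with $w^2-\xi w=\beta$. Consequently
\begin{equation}
S(\xi,\beta)\in\{-r,0,r\}\quad\text{and}\quad\sum_{\beta\in F}S(\xi,\beta)=0.   \label{eqn:conic}
\end{equation}
This already gives the right order of magnitude in every dimension.

\begin{lemma}
\label{lem:crude}
For every $d\ge1$, there is a homogeneous function on $\FF_q^d\setminus\{0\}$ whose Fourier transform is at most $2q^{\ceil{d/2}}$ in absolute value.
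\end{lemma}
\begin{proof}
Take $i=\ceil{d/2}$. By~\eqref{eqn:conic}, the homogeneous function $\Tr_F(s^2/t)$ on $F\times F^*$ has Fourier transform at most $q^i$ in absolute value. By Lemma~\ref{lem:restriction}, a function with the same bound exists on the complement of any subspace whose dimension and codimension are both at most $i$. Let $W$ be a subspace of $\FF_q^d$ of dimension $\floor{d/2}$, and combine such functions on $\FF_q^d\setminus W$ and on $W\setminus\{0\}$.
\end{proof}

For a multiplicative character $\chi$ of a finite extension $Y$ of $\FF_q$, the \emph{Gauss sum} is $G(\chi)=\sum_{y\in Y^*}\chi(y)\psi_Y(y)$. It has absolute value $\abs{Y}^{1/2}$ if $\chi$ is nontrivial. If $\chi'$ is the composition of $\chi$ with the norm from an extension of $Y$ of degree $s$, then the Davenport-Hasse theorem states that $-G(\chi')=(-G(\chi))^s$; see~\cite[Theorems~5.11 and~5.14]{LN}.

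\begin{lemma}
\label{lem:gauss}
There are infinitely many primes $v$ with the following property. For every $\delta>0$, there are infinitely many odd $m$ such that $v$ divides $(q^m-1)/(q-1)$ and
\[
\abs{q^{-m/2}\,G(\chi)+1}\le\delta
\]
for all multiplicative characters $\chi$ of $\FF_{q^m}$ of order $v$.
\end{lemma}
\begin{proof}
Write $q=p^a$ with $p$ prime. Let $e>q$ be a prime and let $v$ be a prime divisor of $1+p+\dots+p^{e-1}$. If $p\equiv1\pmod v$, then $v$ divides $e$ and so $v=e>p$, which is absurd. Hence $p$ has order $e$ modulo $v$, and $v>e>q$. In particular, we obtain arbitrarily large primes $v$, and $v$ divides $(q^m-1)/(q-1)$ whenever $e$ divides $m$.

Put $E=\FF_{q^e}$, let $\tau_1,\dots,\tau_{v-1}$ be the characters of $E^*$ of order $v$, and let $\omega$ be a primitive $v$-th root of unity. Each $\tau_i$ is trivial on $\FF_q^*$, and the sum of $\psi_E$ over a coset of $\FF_q^*$ is an integer. Therefore $G(\tau_i)\in\ZZ[\omega]$ and
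\begin{equation}
-G(\tau_i)\equiv-\sum_{y\in E^*}\psi_E(y)=1\pmod{1-\omega}.   \label{eqn:congruence}
\end{equation}
Put $z_i=-G(\tau_i)/q^{e/2}$. We claim that there are no integers $c_i$ with $\prod_iz_i^{c_i}=-1$. Such a relation would say that
\[
\prod_i(-G(\tau_i))^{c_i}=-(p^e)^{ac/2},\quad\text{where $c=\sum_ic_i$}.
\]
The left-hand side lies in $\QQ(\omega)$, in which $p$ is unramified, so $ac$ is even. Both sides are units at the prime $(1-\omega)$. Modulo this prime, the left-hand side is $1$ by~\eqref{eqn:congruence}, and the right-hand side is $-1$ because $p^e\equiv1\pmod v$. Since $v$ is odd, this is a contradiction.

Regard $z=(z_1,\dots,z_{v-1})$ as an element of the $(v-1)$-dimensional torus, and let $\Gamma$ be the closed subgroup generated by $z^2$. A character of the torus that is trivial on $\Gamma$ takes the value $\pm1$ at $z$, and hence the value $1$ by the claim. By duality, $z\in\Gamma$. Since $\Gamma$ is compact, each of its elements is the limit of a subsequence of $(z^{2s})_{s\ge1}$. Applying this to $z^{-1}$, we find infinitely many $s$ such that $\abs{z_i^{2s+1}-1}\le\delta$ for all $i$.

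For such an $s$, put $m=e(2s+1)$. Every character of $\FF_{q^m}^*$ of order $v$ is the composition of some $\tau_i$ with the norm. The Davenport-Hasse theorem now gives the result.
\end{proof}

We also need the following multicolour version of Spencer's theorem~\cite{Spe}; see~\cite{DS} for a similar result.

\begin{lemma}[{\cite[Theorem~4.1]{Sch20}}]
\label{lem:discrepancy}
Let $r\ge2$ be an integer and let $\mathcal F$ be a family of $M$ subsets of an $N$-element set $\Omega$, where $M\ge N$. If $N$ is sufficiently large, then $\Omega$ has a partition into $r$ parts such that
\[
\biggabs{\abs{A\cap Z}-\frac{\abs{A}}r}\le308\sqrt{\frac Nr\log\frac{2rM}N}
\]
for each $A\in\mathcal F$ and each part $Z$.
\end{lemma}

The construction in the next lemma follows~\cite{Sch20}, with Lemma~\ref{lem:gauss} in place of the explicit evaluations of Gauss sums used there.

\begin{lemma}
\label{lem:colouring}
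Let $F=\FF_r$ be a finite extension of $\FF_q$ and let $\e>0$. For infinitely many odd $m$ there is, with $Y=\FF_{q^m}$, a function $g:Y\to F$ such that $g(cy)=g(y)$ for all $c\in\FF_q^*$ and $y\in Y$, and
\[
\biggabs{\sum_{y\in Y}\phi(g(y))\,\psi_Y(\alpha y)}\le(1+\e)\,q^{m/2}
\]
for all $\alpha\in Y$ and all $\phi:F\to[-1,1]$ with $\sum_{x\in F}\phi(x)=0$.
\end{lemma}
\begin{proof}
Let $v>r$, $\delta$, and $m$ be as in Lemma~\ref{lem:gauss}; we choose them at the end. Let $H$ be the subgroup of $Y^*$ of index $v$, which contains $\FF_q^*$. Let $Y_1$ be a union of $r\floor{v/r}$ cosets of $H$, and let $Y_2=Y^*\setminus Y_1$. Since $v$ is prime, $Y_2$ consists of at least $1$ and at most $r-1$ cosets.

Define $g$ on $Y_1$ to be constant on cosets of $H$ and to take each value on exactly $\floor{v/r}$ of them. Let $\Phi:Y^*\to[-1,1]$ be equal to $\phi\circ g$ on $Y_1$ and to $0$ on $Y_2$. Then $\Phi$ is constant on cosets of $H$ and has mean zero. Hence $\Phi=\sum_\chi b_\chi\chi$, where $\chi$ ranges over the characters of order $v$ and $\abs{b_\chi}\le1$. The contribution of $Y_1$ to the sum in the lemma is zero for $\alpha=0$. For $\alpha\ne0$ it equals $\sum_\chi b_\chi\chi(\alpha^{-1})G(\chi)$, which differs from $-q^{m/2}\Phi(\alpha^{-1})$ by at most $v\delta q^{m/2}$. Thus
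\begin{equation}
\biggabs{\sum_{y\in Y_1}\phi(g(y))\,\psi_Y(\alpha y)}\le(1+v\delta)\,q^{m/2}.   \label{eqn:Y1}
\end{equation}

Next let $\Omega$ be a set of representatives of the $\FF_q^*$-orbits on $Y_2$. Its size $N$ satisfies $q^{m-1}/v\le N\le rq^m/v$. For $\alpha\in Y$, put
\[
\Omega_\alpha=\{y\in\Omega:\Tr_Y(\alpha y)=0\}.
\]
For large $m$, apply Lemma~\ref{lem:discrepancy} to a family of $M=q^m$ sets that contains all the sets $\Omega_\alpha$. Label the parts by the elements of $F$, let $g(y)$ be the label of the part containing $y$, and extend $g$ to $Y_2$ by $g(cy)=g(y)$. Since $\phi$ has mean zero, we obtain
\[
\biggabs{\sum_{y\in\Omega_\alpha}\phi(g(y))}\le308\,r\,q^{m/2}\sqrt{\frac{\log(2rqv)}v}
\]
for all $\alpha$. Summing over each orbit gives
\[
\sum_{y\in Y_2}\phi(g(y))\,\psi_Y(\alpha y)=q\sum_{y\in\Omega_\alpha}\phi(g(y))-\sum_{y\in\Omega_0}\phi(g(y)).
\]

Finally put $g(0)=0$. Together with~\eqref{eqn:Y1}, these estimates show that the sum in the lemma is at most
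\[
\bigg(1+v\delta+308\,r(q+1)\sqrt{\frac{\log(2rqv)}v}+q^{-m/2}\bigg)q^{m/2}
\]
in absolute value. Now choose $v$ large, then $\delta$ small, and then $m$ large.
\end{proof}

The function $g$ is invariant under scalars, whereas we need a homogeneous function. We obtain one by using $g$ to translate the conic sum.

\begin{proof}[Proof of Proposition~\ref{pro:flat}]
Choose $r=q^i$ so large that $2\sqrt{q/r}\le\e/3$, and put $F=\FF_r$. Apply Lemma~\ref{lem:colouring} with $\e/3$ in place of $\e$ to obtain $m$, $Y$, and $g$, where $q^{-m/2}\le\e/3$. The space $Y\times F\times F$ has odd dimension $d=m+2i$ over $\FF_q$. For $t\ne0$, define
\[
h(y,s,t)=\Tr_F\big(s^2/t+t\,g(y)\big).
\]
On the nonzero vectors of the subspace $t=0$, define $h$ by Lemma~\ref{lem:crude}. Then $h$ is homogeneous.

Every linear form can be written as
\[
\ell(y,s,t)=-\Tr_Y(\alpha y)+\Tr_F(\xi s+\beta t)
\]
with $\alpha\in Y$ and $\xi,\beta\in F$. The vectors with $t\ne0$ contribute
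\[
\sum_{y\in Y}S(\xi,\beta-g(y))\,\psi_Y(\alpha y)
\]
to $\widehat h(\ell)$. By~\eqref{eqn:conic}, Lemma~\ref{lem:colouring} applies with $\phi(x)=S(\xi,\beta-x)/r$. This contribution is therefore at most
\[
(1+\e/3)\,r\,q^{m/2}=(1+\e/3)\,q^{d/2}
\]
in absolute value. The vectors with $t=0$ contribute at most
\[
2q^{\ceil{(m+i)/2}}\le2\sqrt{q/r}\;q^{d/2}\le(\e/3)\,q^{d/2}
\]
in absolute value. Since also $1\le(\e/3)\,q^{d/2}$, we conclude that $\abs{1+\widehat h(\ell)}\le(1+\e)\,q^{d/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal}
I.~Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem{BXZ}
J.~Bao, Q.~Xiang, and M.~Zhao, \emph{Partial difference sets with Denniston parameters in elementary abelian $p$-groups}, arXiv:2407.15632.

\bibitem{BD1}
M.~C. Bhandari and C.~Durairajan, \emph{On the covering radius of simplex codes}, J. Discrete Math. Sci. Cryptogr. \textbf{6} (2003).

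\bibitem{BD2}
M.~C. Bhandari and C.~Durairajan, \emph{A note on covering radius of MacDonald codes}, Proc. Int. Conf. on Information Technology: Coding and Computing, IEEE, 2003.

\bibitem{CHLL}
G.~Cohen, I.~Honkala, S.~Litsyn, and A.~Lobstein, \emph{Covering codes}, North-Holland, Amsterdam, 1997.

\bibitem{DHJP}
J.~A. Davis, S.~Huczynska, L.~Johnson, and J.~Polhill, \emph{Denniston partial difference sets exist in the odd prime case}, arXiv:2311.00512.

\bibitem{Den}
R.~H.~F. Denniston, \emph{Some maximal arcs in finite projective planes}, J. Combin. Theory \textbf{6} (1969), 317--319.

\bibitem{DS}
B.~Doerr and A.~Srivastav, \emph{Multicolour discrepancies}, Combin. Probab. Comput. \textbf{12} (2003), 365--399.

\bibitem{Dur}
C.~Durairajan, \emph{On covering codes and covering radius of some optimal codes}, Ph.D. thesis, Indian Institute of Technology Kanpur, 1996.

\bibitem{FL}
G.~Fazekas and V.~I. Levenshtein, \emph{On upper bounds for code distance and covering radius of designs in polynomial metric spaces}, J. Combin. Theory Ser. A \textbf{70} (1995), 267--288.

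\bibitem{HKM}
T.~Helleseth, T.~Kl{\o}ve, and J.~Mykkeltveit, \emph{On the covering radius of binary codes}, IEEE Trans. Inform. Theory \textbf{24} (1978), 627--628.

\bibitem{Led}
E.~Leducq, \emph{On the covering radius of first-order generalized Reed-Muller codes}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1590--1596.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{MM}
C.~J. Moreno and O.~Moreno, \emph{Exponential sums and Goppa codes. I}, Proc. Amer. Math. Soc. \textbf{111} (1991), 523--531.

\bibitem{PW}
N.~J. Patterson and D.~H. Wiedemann, \emph{The covering radius of the $(2^{15},16)$ Reed-Muller code is at least $16276$}, IEEE Trans. Inform. Theory \textbf{29} (1983), 354--356.

\bibitem{RST}
E.~R\"aty, B.~Sudakov, and I.~Tomon, \emph{Positive discrepancy, MaxCut, and eigenvalues of graphs}, arXiv:2311.02070.

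\bibitem{Sch19}
K.-U. Schmidt, \emph{Asymptotically optimal Boolean functions}, J. Combin. Theory Ser. A \textbf{164} (2019), 50--59.

\bibitem{Sch20}
K.-U. Schmidt, \emph{Highly nonlinear functions over finite fields}, Finite Fields Appl. \textbf{63} (2020), 101640.

\bibitem{Spe}
J.~Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem{Tie}
A.~Tiet\"av\"ainen, \emph{An upper bound on the covering radius as a function of the dual distance}, IEEE Trans. Inform. Theory \textbf{36} (1990), 1472--1474.

\end{thebibliography}

\end{document}
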